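\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\ip}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ent}{Ent}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
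\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Dense lifts of codes at the Poisson rate]{Dense packings from lifts of codes to division rings, at the Poisson rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gargava and Serban lifted codes to an order $\calO$ in a division algebra and found, by exhaustive search, $\calO$-lattices of rank $t$ and dimension $N$ with density about $(t/e)|G_0|2^{-N}$, where $G_0\subset\calO^\times$ is a finite group. We deform a random lift by an independent Gaussian matrix. The result has density at least $\lambda|G_0|2^{-N}$ with probability at least $e^{-(1+\eps)\lambda}$, for all $1\le\lambda\le c(\eps)Nt$, uniformly in the algebra, the order and the rank $t\ge2$. The constant $1$ in the exponent is best possible. The same proof shows that a Haar-random lattice avoids a ball of volume $v\ge 2$ with probability at least $e^{-(1+o(1))v/2}$ whenever $v=o(N^2)$.
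\end{abstract}
\maketitle

\section{Introduction}

A lattice $\Lambda\subset\IR^N$ with shortest vector length $\lambda_1(\Lambda)$ and covolume $\Vol(\Lambda)$ gives a sphere packing of density
$$\Delta(\Lambda)=\frac{\lambda_1(\Lambda)^N\Vol(\IB)}{2^N\Vol(\Lambda)},$$
where $\IB$ is the unit ball. Let $\Delta_N$ be the supremum of these densities. The best lower bounds on $\Delta_N$ for large $N$ are probabilistic. Each of them raises a second question, which is our subject: how many candidates must one generate before a dense lattice turns up?

Rogers \cite{Rogers} improved the Minkowski--Hlawka bound to $\Delta_N\gg N2^{-N}$. Vance \cite{Vance}, Venkatesh \cite{Venkatesh} and Gargava \cite{Gargava} obtained further gains from lattices that are modules over an order in a division algebra. Klartag \cite{Klartag} then proved $\Delta_N\gg N^22^{-N}$, using a randomly evolving ellipsoid that sticks to the lattice points it meets. Abuya, Gargava and Zhao \cite{AGZ} ran this process on modules over $\IZ[\zeta_k]$ of rank about $(\log\varphi(k))^4$ and reached $N^2(\log\log N)2^{-N}$ along a sequence of dimensions. Gargava, Gr\"obner and Simkin \cite{GGS} extended that bound to all large $N$.

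We work in the setting of Gargava and Serban \cite{GS}. Let $A$ be a division algebra of dimension $n^2$ over its center $K$, a number field of degree $m$. Let $\calO\subset A$ be an $\calO_K$-order and $G_0\subset\calO^\times$ a finite group. Let $t\ge2$ and $N=mn^2t$. The main theorem of \cite{GS} constructs $\calO$-lattices of dimension $N$ whose density approaches
\begin{equation}\label{eq:GS}
\frac{\zeta(N)\,t}{e(1-e^{-t})}\cdot\frac{|G_0|}{2^N}.
\end{equation}
One searches through the lifts to $\calO^t$ of codes over $\calO/\ip\calO\cong M_n(\IF_q)$, and deforms a suitable lift according to its successive minima.

We keep the lifts and change the deformation. Let $\calQ$ be the space of Hermitian $t\times t$ matrices over $A_\IR=A\otimes_\IQ\IR$, viewed as operators on $A_\IR^t$. Its dimension $D$ lies between $3Nt/8$ and $3Nt/4$. Choose a lift $\Lambda_h$ of a code with one random parity check $h$. Independently, choose an isotropic Gaussian element $W$ of the trace zero part of $\calQ$, with $\IE\tr W^2=12\log N$. Then output
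$$\Lambda_h^W=(1+W)^{1/2}\Lambda_h.$$
No short vector is computed at any point. Sections \ref{sec:two} and \ref{sec:three} give the precise definitions, and in Section \ref{sec:four} we prove:

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $c(\eps)>0$ with the following property. Let $A,\calO,G_0$ and $t\ge2$ be arbitrary as above, and let $\ip$ be a prime with $\calO/\ip\calO\cong M_n(\IF_q)$ whose norm $q$ satisfies the explicit bound \eqref{eq:q}. Then the $\calO$-lattice $\Lambda_h^W$ satisfies
$$\IP\Big(\Delta(\Lambda_h^W)\ge\lambda\cdot\frac{|G_0|}{2^N}\Big)\ \ge\ e^{-(1+\eps)\lambda}\qquad\text{for all }1\le\lambda\le c(\eps)Nt.$$
\end{theorem}

At the upper end of the range, the theorem improves \eqref{eq:GS} by a factor of order $N$, for every division algebra and every rank $t\ge 2$. This includes cyclotomic modules of rank two, which \cite{AGZ} does not cover.

The main point, however, is the probability. The stated density means that there is no nonzero lattice point in a ball which on average contains $\lambda$ orbits of $G_0$. If the orbits formed a Poisson process, this would have probability $e^{-\lambda}$. For Haar-random $\IZ$-lattices, Schmidt \cite{Schmidt} confirmed this prediction when $\lambda$ is at most a small multiple of $N$. It follows that the constant $1$ in our exponent cannot be lowered in general. We obtain the predicted lower bound for $\lambda$ up to a small multiple of $D$, the number of degrees of freedom. For $A=\IQ$ this extends the range from order $N$ to order $N^2$ (Corollary \ref{cor:haar}).

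Section \ref{sec:five} turns to effectivity. Here is one application, in which $\gamma_E$ is Euler's constant.

\begin{prop}\label{prop:cyclo}
Let $k$ run through the products of the first primes and let $N=2\varphi(k)$. There is a randomized polynomial time algorithm generating lattices of dimension $N$ with the following property. For every $\eps>0$ there is $c'(\eps)>0$ such that, if $L\to\infty$ and $L\le e^{c'(\eps)N}$, then with probability $1-o(1)$ a list of $L$ independent outputs contains a lattice with
$$\Delta(\Lambda)\ge(1-\eps)\frac{e^{\gamma_E}}{2}\cdot\frac{N\,(\log L)\log\log N}{2^N}.$$
\end{prop}

Thus a list of length $N$ contains a lattice of density $\gg N(\log N)(\log\log N)2^{-N}$. A list of length $e^{O(N/\log\log N)}$ contains one of density $N^22^{-N}$, and a list of length $e^{O(N)}$ attains the bound of \cite{AGZ}.

Earlier effective constructions include those of Gaborit and Z\'emor \cite{GZ} and Moustrou \cite{Moustrou}. Like the best cases of \cite{GS}, they search families of size $e^{O(N\log N)}$ for densities at most of order $N(\log\log N)2^{-N}$. Poisson-type moment estimates for module lattices of large enough rank, and for lifts of codes, are proved in \cite{GSV,GSVV}.

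We take from Klartag \cite{Klartag} the idea of gaining volume from the concavity of $\log\det$ along a martingale, and from \cite{AGZ} its combination with the counting of orbits. We replace the sticky process by a sequence of conditioned Gaussian steps, whose relative entropy can be estimated sharply. The conditioning resembles the use of \v Sid\'ak's lemma \cite{Sidak} in discrepancy theory \cite{Giannopoulos}. That lemma concerns symmetric slabs and would cost a factor $2$ in the exponent, so we use a one-sided variant. This variant is closely related to the correlation inequality of Nakamura and Tsuji \cite{NT} for centered convex sets. The appendix gives a direct proof.

We should be clear about what is not achieved. We do not improve the order of magnitude of the bound on $\Delta_N$ in \cite{AGZ,GGS}, and we prove no upper bound on the probability beyond Schmidt's range. Also, picking out the dense member of a list still requires solving the shortest vector problem.

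\section{Preliminaries on division rings}\label{sec:two}

In all asymptotic statements $N$ is large, and $o(1)$ is uniform in $A,\calO,G_0,t$ and $\ip$.

\subsection{Hermitian forms}
Let $\Tr$ and $\Nm$ be the trace and the determinant of left multiplication on $A_\IR$. Fix a positive involution $*$ on $A_\IR$ and put $a=\sum_{g\in G_0}g^*g$, as in \cite{GS}. On $V=A_\IR^t$ we use the $G_0$-invariant Euclidean norm
$$|x|^2=c_0\sum_{i=1}^t\Tr(x_i^*ax_i),$$
with $c_0>0$ chosen so that $\Vol(\calO^t)=\Vol(\IB)/|G_0|$. The group $G_0$ acts freely on $V\setminus\{0\}$, since $g-1$ is invertible for $g\ne1$.

Let $\calQ$ consist of the operators $x\mapsto xM$ on $V$, where $M\in M_t(A_\IR)$ equals its conjugate transpose. They are self-adjoint and commute with the left action of $A_\IR$. For $E\in\calQ$ we write $E[x]=\langle Ex,x\rangle$, so that $E[gx]=E[x]$ for $g\in G_0$. We give $\calQ$ the Euclidean norm $\|E\|_2=(\tr E^2)^{1/2}$, where $\tr$ is the trace on $V$. Let $\calQ_0$ be the subspace of trace zero, of dimension $D_0=D-1$.

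\begin{lemma}\label{lem:dim}
We have $3Nt/8\le D\le3Nt/4$. Any orthonormal basis $(E_i)$ of $\calQ$ satisfies $\|\sum_iE_i^2\|_\op\le t$.
\end{lemma}
\begin{proof}
The algebra with involution $A_\IR$ is a product of algebras $M_k(\mathbb D)$ with conjugate transposition, where $\mathbb D\in\{\IR,\mathbb C,\mathbb H\}$. If $\delta=\dim_\IR\mathbb D$, such a factor contributes $N'=\delta k^2t$ to $N$ and $D'=kt+\delta kt(kt-1)/2$ to $D$. Hence
$$\frac{D'}{N'}=\frac t2+\frac1k\Big(\frac1\delta-\frac12\Big)\in\Big[\frac{3t}8,\frac{3t}4\Big].$$
The sum $\sum_iE_i^2\in\calQ$ does not depend on the basis, so it commutes with all unitary matrices over $A_\IR$. It is therefore scalar on each factor. Taking traces shows that the scalar is $D'/N'$.
\end{proof}

In particular $N/2\le Nt/4\le D_0\le N^2$. Let $W_s$ denote a centered Gaussian vector in $\calQ_0$ with covariance $4s/D_0$ times the identity, so that $\IE\|W_s\|_2^2=4s$. For independent standard Gaussians $Z_i$ and symmetric $N\times N$ matrices $M_i$, one has
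$$\IP\Big(\Big\|\sum_iZ_iM_i\Big\|_\op>z\Big)\le2N\exp\Big(-\frac{z^2}{2\|\sum_iM_i^2\|_\op}\Big)$$
by \cite[Theorem 4.1]{Tropp}. Together with Lemma \ref{lem:dim} this gives
\begin{equation}\label{eq:op}
\IP\big(\|W_s\|_\op>N^{-2/5}\big)\le2N\exp\big(-N^{1/5}/(32s)\big).
\end{equation}

\begin{definition}
Put $T=3\log N$ and $W=W_T$. For an $\calO$-lattice $\Lambda\subset V$ and $S\in\calQ$, let $\Lambda^S=(1+S)^{1/2}\Lambda$ if $\|S\|_\op\le1/2$, and $\Lambda^S=\Lambda$ otherwise. This is again an $\calO$-lattice.
\end{definition}

\subsection{Typical directions}
The variance of $W_s[\omega]$ depends on the unit vector $\omega$, a difficulty already met in \cite{AGZ}. We control it through a norm. Set
$$\|x\|_\calQ=\max\{E[x]:E\in\calQ,\ \|E\|_2\le1\}^{1/2},\qquad\alpha=\Big(\frac{2D_0}{N^2}+\frac1N\Big)^{1/4}.$$
For $x\neq0$ write $\hat x=x/|x|$, and define the $G_0$-invariant functions
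$$y(x)=\big(\|\hat x\|_\calQ/\alpha-1\big)_+,\qquad b(x)=2(1+y(x))^4-1\ge1.$$

\begin{lemma}\label{lem:dir}
The variance of $\frac N2W_s[\hat x]$ is at most $2s\,b(x)$. On the unit sphere, $y$ is $N^{1/4}$-Lipschitz, and a uniform unit vector $\omega$ satisfies
$$\IP(y(\omega)>z)\le\exp(-\sqrt Nz^2/3)\qquad(z>0).$$
\end{lemma}
\begin{proof}
The positive part of $E\in\calQ$ is a polynomial in $E$ and so lies in $\calQ$. Hence $\|x\|_\calQ$ is the maximum of $|E^{1/2}x|$ over positive semidefinite $E\in\calQ$ with $\|E\|_2\le1$. It is thus $1$-Lipschitz. Since $\alpha\ge N^{-1/4}$, the Lipschitz bound for $y$ follows.

Let $(E_i)$ be an orthonormal basis of $\calQ_0$ and $\beta(\omega)=\sum_iE_i[\omega]^2$. Then $\|\omega\|_\calQ^4=\beta(\omega)+1/N$. The fourth moments of the sphere give $\IE E_i[\omega]^2=2/(N(N+2))$, so $\IE\|\omega\|_\calQ\le\alpha$. A $1$-Lipschitz function on the sphere exceeds its mean by $\alpha z$ with probability at most $e^{-(N-2)\alpha^2z^2/2}$ (see \cite{Ledoux}). This is the tail bound.

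Finally, the variance in question is $2s\cdot N^2\beta(\hat x)/(2D_0)$, and
$$\frac{N^2\beta(\hat x)}{2D_0}\le\frac{N^2}{2D_0}\Big(\alpha^4(1+y)^4-\frac1N\Big)=1+\Big(1+\frac N{2D_0}\Big)\big((1+y)^4-1\big)\le b(x).\qedhere$$
\end{proof}

\section{An averaging result for lifts}\label{sec:three}

Only the first moment of the random lattice will be used, in the following form.

\begin{definition}
A random $\calO$-lattice $\Lambda\subset V$ of covolume $\Vol(\IB)/|G_0|$ is \emph{well distributed} if
$$\IE\,\frac1{|G_0|}\sum_{x\in\Lambda\setminus\{0\}}f(x)\le\frac1{\Vol(\IB)}\int_Vf^+(x)\,dx$$
for all Borel functions $f,f^+\ge0$ such that $f$ vanishes outside $2\IB$ and $f(x)\le f^+(x')$ whenever $|x-x'|\le N^{-2}$.
\end{definition}

Let $\ip$ be a prime of $\calO_K$ of norm $q$ with $\calO/\ip\calO\cong M_n(\IF_q)$. All but finitely many primes have this property \cite[Section 2]{GS}. Reducing the $t$ coordinates and writing the resulting matrices side by side gives a surjection $\phi:\calO^t\to M_{n\times nt}(\IF_q)$. For a nonzero column $h\in\IF_q^{nt}$, put
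$$\Lambda_h=\eta\cdot\{x\in\calO^t:\phi(x)h=0\},\qquad\eta=q^{-n/N}.$$
These are the lifts considered in \cite{GS} for codes made of $nt-1$ simple modules. Each is an $\calO$-lattice with the same covolume as $\calO^t$.

Let $\rho$ be the covering radius of $\calO^t$. Let $\mu$ be the least length of a vector $(z,0,\dots,0)\in V$ with $|\Nm(z)|=1$. Our condition on the prime is
\begin{equation}\label{eq:q}
q^{n/N}\ge N^2\max(\rho,1/\mu).
\end{equation}
The next result is a quantitative form of the averaging argument in \cite{GS}.

\begin{theorem}\label{thm:average}
If \eqref{eq:q} holds and $h$ is uniform in $\IF_q^{nt}\setminus\{0\}$, then $\Lambda_h$ is well distributed.
\end{theorem}
\begin{proof}
Let $0\ne x\in\calO^t$, and suppose that $\phi(x)$ has rank less than $n$. Any nonzero coordinate $x_i$ is then singular modulo $\ip$ but invertible in $A$, so $|\Nm(x_i)|=[\calO:x_i\calO]\ge q^n$. By homogeneity $|x|\ge\mu\eta^{-t}$. Thus $|\eta x|\ge\mu/\eta>2$ and $f(\eta x)=0$.

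If $\phi(x)$ has rank $n$, then $\phi(x)h=0$ with probability at most $q^{-n}$. Hence
$$\IE\sum_{x\in\Lambda_h\setminus\{0\}}f(x)\le q^{-n}\sum_{x\in\eta\calO^t}f(x).$$
The Voronoi cells of $\eta\calO^t$ have volume $q^{-n}\Vol(\IB)/|G_0|$ and circumradius $\eta\rho\le N^{-2}$. Bounding $f(x)$ by the mean of $f^+$ over the cell of $x$ finishes the proof.
\end{proof}

We apply this in a thin shell. Fix $r>0$ with $N^{-3}\le r^N\le2/N$, so that $r=1-o(1)$, and put
$$\kappa=N^{-1/3},\qquad\theta=1+\kappa,\qquad u(x)=\frac N2\Big(1-\frac{r^2}{|x|^2}\Big),\qquad R=\Big\{x:r^2\le|x|^2\le\frac{r^2}{1-\kappa}\Big\}.$$
The shell $R$ is given by $0\le u\le N\kappa/2$. Call a lattice $\Lambda$ \emph{regular} if $\lambda_1(\Lambda)\ge r$ and $y(x)\le N^{1/10}$ for all $x\in\Lambda\cap R$.

\begin{corollary}\label{cor:count}
A well distributed lattice $\Lambda$ is regular with probability $1-o(1)$. Moreover, let $F:\IR\times[1,\infty)\to[0,\infty)$ be a Borel function, nonincreasing in the first variable and nondecreasing in the second. If
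$$\int_\IR e^{\theta u}F(u,b)\,du\le C_F\,e^{\theta^2bT}\qquad\text{for all }b\ge1,$$
then, uniformly in $F$ and $r$,
$$\IE\Big[\frac{\mathbf 1_{\Lambda\ \mathrm{regular}}}{|G_0|}\sum_{x\in\Lambda\cap R}F(u(x),b(x))\Big]\le(1+o(1))\,C_F\,r^Ne^T.$$
\end{corollary}
\begin{proof}
If $x\in R$ and $|x-x'|\le N^{-2}$, then $|u(x)-u(x')|\le2/N$ and $|y(x)-y(x')|\le1/N$. In the coordinates $(u,\omega)$, the measure $dx/\Vol(\IB)$ is the product of the uniform probability on the sphere and
$$r^N(1-2u/N)^{-N/2-1}\,du\le(1+o(1))\,r^Ne^{\theta u}\,du\qquad\Big(-\frac2N\le u\le\frac{N\kappa}2+\frac2N\Big).$$
This range has total measure at most $\exp(N^{2/3})$. By Markov's inequality and Lemma \ref{lem:dir}, the probability that $\Lambda$ is not regular is at most
$$(r+N^{-2})^N+\exp\Big(N^{2/3}-\tfrac13\sqrt N\,(N^{1/10}-1/N)^2\Big)=o(1).$$

Put $\bar y=\min(y+1/N,N^{1/10})$ and $\bar b=2(1+\bar y)^4-1$. We take $f^+=F(u-2/N,\bar b)$ on the range above and $f^+=0$ elsewhere. This bounds the expectation in the statement by
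$$(1+o(1))\,C_F\,r^N\,\IE\,e^{\theta^2\bar b(\omega)T}.$$
Now $\theta^2T=T+o(1)$ and $\bar b-1\le8\bar y+22N^{1/5}\bar y^2$. With $Y=N^{1/4}\bar y(\omega)$ we get
$$\theta^2\bar bT\le T+o(1)\,(1+Y^2).$$
Lemma \ref{lem:dir} gives $\IP(Y>z+1)\le e^{-z^2/3}$, and so $\IE\,e^{\theta^2\bar bT}\le(1+o(1))e^T$.
\end{proof}

\section{Improved bounds}\label{sec:four}

We write $\Phi$ for the standard normal distribution function and $\Ent(\nu|\gamma)=\int\log(d\nu/d\gamma)\,d\nu$ for relative entropy. The following proposition is proved in the appendix.

\begin{prop}\label{prop:gauss}
There is a decreasing function $\psi:(0,\infty)\to(0,\infty)$ with the two properties below.

\emph{(a)} For every $\eps>0$ there is $s_0\ge1$ such that $\psi(s)\le(1+\eps)\Phi(-s)+(s_0/s)\mathbf 1_{s\le s_0}$ for all $s>0$.

\emph{(b)} Let $\gamma$ be a centered isotropic Gaussian measure on $\IR^d$ and $\calB$ a symmetric convex body. Let $\ell_i$ be finitely many linear forms, of variance at most $\sigma_i^2$ under $\gamma$, and let $s_i>0$. Then $\calB\cap\bigcap_i\{\ell_i\ge-s_i\}$ carries a probability measure $\nu$, depending measurably on the data, such that:
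\begin{enumerate}
\item $\nu$ has mean zero, and $\int f\,d\nu\le\int f\,d\gamma$ for every convex $f\ge0$;
\item $\Ent(\nu|\gamma)\le-\log\gamma(\calB)+\sum_i\psi(s_i/\sigma_i)$;
\item $\int|z|^2d\nu\ge\big(1-2\sqrt{\Ent(\nu|\gamma)/d}\big)\int|z|^2d\gamma$.
\end{enumerate}
\end{prop}

Nothing is assumed about the angles between the $\ell_i$. This is why no higher moments of the lattice are needed.

By Theorem \ref{thm:average}, the next result contains Theorem \ref{thm:main}.

\begin{theorem}\label{thm:general}
For every $\eps>0$ there is $c(\eps)>0$ such that, if $\Lambda$ is well distributed and independent of $W$, then
$$\IP\big(\Delta(\Lambda^W)\ge\lambda|G_0|2^{-N}\big)\ge e^{-(1+\eps)\lambda}\qquad\text{for all }1\le\lambda\le c(\eps)Nt.$$
\end{theorem}

\begin{proof}
We construct a new law under which $\Lambda^W$ is very likely to be dense, and show that its entropy relative to the original law is about $\lambda$.

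Fix $0<\eps\le1/10$. It suffices to obtain an exponent $-C(\eps)\lambda$ with $C(\eps)\to1$ as $\eps\to0$. The range of $\lambda$ is empty unless $N^2\ge1/c(\eps)$, so we may assume that $N$ is large in terms of $\eps$. Below, $o(1)$ refers to $N\to\infty$ with $\eps$ fixed.

\smallskip
\emph{Step 1: parameters.} Take $s_0$ from Proposition \ref{prop:gauss}(a). Choose $\tau_0\ge128s_0^2$ so large that for all $\tau\ge\tau_0$,
\begin{equation}\label{eq:tau}
\sum_{i\ge1}e^{-i\tau/2}\le\eps,\qquad\sum_{i\ge0}w_i\le1+2\eps,\quad\text{where }w_i=(1+\eps)e^{-i\tau}+3e^{-i\tau/2-\tau/4}.
\end{equation}
Put $J=\lfloor T/\tau_0\rfloor$ and $\tau=T/J\in[\tau_0,2\tau_0]$. For $1\le j\le J$ let $\delta_j=e^{-(J-j+1)\tau/2}$, so that $\sum_j\delta_j\le\eps$. Define $r$ by
$$r^Ne^T=e^{4\eps}\lambda.$$
Taking $c(\eps)\le1$, we have $N^{-3}\le r^N\le2/N$, and we use the notation of Section \ref{sec:three} for this $r$.

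Let $\gamma$ be the law of $W_\tau$. Under $\IP$, let $X_1,\dots,X_J$ have law $\gamma$ and be independent of each other and of $\Lambda$. Put $S_j=X_1+\dots+X_j$ and $S_0=0$. We may take $W=S_J$.

\smallskip
\emph{Step 2: the new law.} We define a law $\tP$ for $(\Lambda,X_1,\dots,X_J)$. The lattice keeps its distribution. If it is not regular, the $X_j$ keep theirs too. If it is regular, we choose the $X_j$ successively in $\calB=\{X\in\calQ_0:\|X\|_\op\le N^{-2/5}\}$ so as to maintain
\begin{equation}\label{eq:wall}
u(x)+\tfrac N2S_j[\hat x]\ge-(\delta_1+\dots+\delta_j)\qquad\text{for all }x\in\Lambda\cap R.
\end{equation}
This holds for $j=0$. If it holds for $j-1$, the requirement on $X_j$ reads
$$\tfrac N2X_j[\hat x]\ge-s_j(x),\qquad s_j(x):=u(x)+\tfrac N2S_{j-1}[\hat x]+\delta_1+\dots+\delta_j\ge\delta_j.$$
This is one linear inequality for each $G_0$-orbit in $\Lambda\cap R$. We draw $X_j$ from the measure $\nu_j$ given by Proposition \ref{prop:gauss}(b).

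Put $\nu_j=\gamma$ when $\Lambda$ is not regular, and let $I_j=\Ent(\nu_j|\gamma)$. The chain rule gives $\Ent(\tP|\IP)=\sum_j\tE I_j$. By property (1), $(S_j)$ is a martingale under $\tP$. Applying (1) to $X_j,X_{j-1},\dots,X_1$ in turn gives
\begin{equation}\label{eq:convex}
\tE[f(S_j)\mid\Lambda]\le\IE f(W_{j\tau})\qquad\text{for every convex }f\ge0.
\end{equation}

\smallskip
\emph{Step 3: the entropy.} For $b\ge1$ write $\sigma=\sqrt{2b\tau}$ and
$$g_{j,b}(s)=(1+\eps)\big(\Phi(-s_+/\sigma)+(-s)_+\big)+\delta_j^{-1}(2s_0\sigma-s)_+\qquad(s\in\IR).$$
Since $\sigma\ge1$, this function is convex and nonincreasing in $s$. It is nondecreasing in $b$. Proposition \ref{prop:gauss}(a) shows that $\psi(s/\sigma)\le g_{j,b}(s)$ for $s\ge\delta_j$. By property (2), Lemma \ref{lem:dir} and \eqref{eq:op}, a regular lattice therefore has
$$I_j\le\frac1N+\frac1{|G_0|}\sum_{x\in\Lambda\cap R}g_{j,b(x)}\big(u(x)+\tfrac N2S_{j-1}[\hat x]\big).$$
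Let $Z$ be a standard Gaussian, and set
$$F_j(u,b)=\IE\,g_{j,b}\big(u+\sqrt{2b(j-1)\tau}\,Z\big).$$
The mean of a convex function of a centered Gaussian is nondecreasing in the variance. So $F_j$ is nondecreasing in $b$, and it is clearly nonincreasing in $u$. By \eqref{eq:convex} and Lemma \ref{lem:dir}, the term indexed by $x$ has conditional expectation at most $F_j(u(x),b(x))$ given $\Lambda$.

We have $\int e^{\theta s}\Phi(-s/\sigma)\,ds=\theta^{-1}e^{\theta^2b\tau}$ and $\int e^{\theta s}(z-s)_+\,ds=\theta^{-2}e^{\theta z}$. It follows that
$$\int_\IR e^{\theta u}F_j(u,b)\,du\le e^{\theta^2b(j-1)\tau}\Big((1+\eps)e^{\theta^2b\tau}+3\delta_j^{-1}e^{2s_0\theta\sigma}\Big).$$
As $\tau\ge128s_0^2$ and $\theta^2b\ge1$, we have
$$2s_0\theta\sigma\le\tfrac14\theta^2b\tau\le\theta^2b\tau-\tfrac34\tau,\qquad\theta^2bj\tau\le\theta^2bT-(J-j)\tau.$$
The integral is thus at most $w_{J-j}e^{\theta^2bT}$. Corollary \ref{cor:count} yields
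\begin{equation}\label{eq:Ij}
\tE I_j\le\frac1N+(1+o(1))\,w_{J-j}\,e^{4\eps}\lambda.
\end{equation}
Summing, and using \eqref{eq:tau}, $J\le3\log N$ and $\lambda\ge1$, we obtain
\begin{equation}\label{eq:ent}
\Ent(\tP|\IP)\le e^{7\eps}\lambda.
\end{equation}

\smallskip
\emph{Step 4: the size of the deformation.} By \eqref{eq:Ij}, $\tE I_j\le1/N+10\lambda e^{-(J-j)\tau/2}$. Hence $\sum_j(\tE I_j)^{1/2}\le5\sqrt\lambda$. Martingale increments are orthogonal, so property (3) and Jensen's inequality give
$$4T-\tE\|S_J\|_2^2\le8\tau\sum_j\big(\tE I_j/D_0\big)^{1/2}\le40\tau\sqrt{\lambda/D_0}\le160\tau_0\sqrt{c(\eps)}.$$
On the other hand, \eqref{eq:convex} gives
$$\tE\big(\|S_J\|_2^2-4T\big)_+\le\IE\big|\|W_T\|_2^2-4T\big|\le4T\sqrt{2/D_0}=o(1).$$
Adding the two bounds, $\tE(4T-\|S_J\|_2^2)_+\le160\tau_0\sqrt{c(\eps)}+o(1)$. Choose $c(\eps)$ so that $160\tau_0\sqrt{c(\eps)}\le\eps^2$. Markov's inequality and Corollary \ref{cor:count} then show that
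\begin{equation}\label{eq:event}
\tP\big(\Lambda\text{ is regular and }\|S_J\|_2^2\ge4(T-\eps)\big)\ge1-\eps.
\end{equation}

\smallskip
\emph{Step 5: the density.} Work under $\tP$ on the event in \eqref{eq:event}, and write $S=S_J$. Then $\|S\|_\op\le JN^{-2/5}\le\kappa$. For $x\in\Lambda\cap R$, inequality \eqref{eq:wall} gives
$$(1+S)[x]\ge|x|^2\Big(1-\frac{2u(x)+2\eps}N\Big)\ge r^2\Big(1-\frac{2\eps}{N(1-\kappa)}\Big).$$
Every other nonzero $x\in\Lambda$ has $(1+S)[x]\ge(1-\kappa)|x|^2\ge r^2$. Thus $\lambda_1(\Lambda^S)^N\ge e^{-2\eps}r^N$.

Since $\tr S=0$ and $\log(1+z)\le z-(1-\kappa)z^2/2$ for $|z|\le\kappa$, we also have
$$\det(1+S)^{-1/2}\ge\exp\big((1-\kappa)\|S\|_2^2/4\big)\ge e^{T-2\eps}.$$
Therefore
$$\Delta(\Lambda^S)=\frac{|G_0|}{2^N}\cdot\frac{\lambda_1(\Lambda^S)^N}{\det(1+S)^{1/2}}\ge\frac{|G_0|}{2^N}\,r^Ne^{T-4\eps}=\lambda\,\frac{|G_0|}{2^N}.$$

Let $\mathcal D$ be the event that $\Delta(\Lambda^{S_J})\ge\lambda|G_0|2^{-N}$. We have shown that $\tP(\mathcal D)\ge1-\eps$. Relative entropy does not increase when we pass to the partition formed by $\mathcal D$ and its complement. With $H(\eps)=-\eps\log\eps-(1-\eps)\log(1-\eps)$, this gives
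$$\Ent(\tP|\IP)\ge(1-\eps)\log\frac1{\IP(\mathcal D)}-H(\eps).$$
By \eqref{eq:ent} and $\lambda\ge1$,
$$\log\frac1{\IP(\mathcal D)}\le\frac{e^{7\eps}+H(\eps)}{1-\eps}\,\lambda.$$
The coefficient of $\lambda$ tends to $1$ as $\eps\to0$, as required.
\end{proof}

\section{Notes on effectivity}\label{sec:five}

We first make \eqref{eq:q} concrete. In the examples below, $G_0$ spans $\calO$ over $\IZ$, the involution inverts the elements of $G_0$, and $|G_0|\le N^{O(1)}$. In particular $\Vol(\calO^t)^{1/N}\asymp N^{-1/2}$. The element $a$ is a scalar, and the norm--trace inequality \cite[Section 2]{GS} gives $\mu=|(1,0,\dots,0)|$.

So $\calO^t$ contains $N$ independent vectors of length $\mu$, whence $\rho\le\sqrt N\mu$ and $\Vol(\calO^t)\le\mu^N$. The form $\Tr(x^*x')$ is integral on $\calO$, whence $\Vol(\calO^t)\ge(\mu/\sqrt N)^N$. Together these give $\max(\rho,1/\mu)=O(\sqrt N)$. For large $N$ it is therefore enough that
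\begin{equation}\label{eq:qexplicit}
q^n\ge N^{3N}.
\end{equation}

A sample can be output as the Gram matrix of $(1+W)[x]$ in a basis of $\Lambda_h$. Given $\phi$, and with $\log q=O(N\log N)$, this takes linear algebra on numbers of polynomial length. Polynomial precision changes the density by a factor $1+O(2^{-N})$, which we absorb into $\eps$.

\subsection{Varying the division ring}

\begin{proof}[Proof of Proposition \ref{prop:cyclo}]
Take $\calO=\IZ[\zeta_k]$, $G_0=\langle\zeta_k\rangle$ and $t=2$. By Mertens' theorem and the prime number theorem,
$$|G_0|=k\sim\tfrac12e^{\gamma_E}N\log\log N.$$
By the Siegel--Walfisz theorem, random trials find a prime $q\equiv1\pmod k$ in $[N^{3N},2N^{3N}]$ in expected polynomial time. Random trials also find an element of order $k$ in $\IF_q^\times$, and this specifies $\phi$.

Apply Theorem \ref{thm:main} with $\eps/2$ in place of $\eps$ and with $\lambda=(1-\eps/2)\log L$. Each sample has density at least $\lambda k2^{-N}$ with probability at least $L^{-1+\eps^2/4}$. All $L$ samples fail with probability at most $\exp(-L^{\eps^2/4})=o(1)$.
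\end{proof}

Shortest vectors can be computed in time $2^{O(N)}$ \cite{MV}. So in these dimensions a lattice of density $\gg N^2(\log\log N)2^{-N}$ can be found, and its density verified, in expected time $2^{O(N)}$.

\subsection{Varying the rank $t$}

Let $\calO$ be the Hurwitz order, so that $|G_0|=24$ and $N=4t$. The search in \cite{GS} approaches \eqref{eq:GS} in $e^{(4+o(1))t^2\log t}$ operations. By Theorem \ref{thm:main}, with any odd prime satisfying \eqref{eq:qexplicit}, a list of $e^{(1/e+o(1))t}$ samples contains a lattice of that density with probability $1-o(1)$. Longer lists give every density up to a constant times $t^22^{-4t}$.

For $\calO=\IZ$, the deformation can be dispensed with altogether.

\begin{corollary}\label{cor:haar}
For every $\eps>0$ there is $c>0$ such that the following holds for $2\le v\le cN^2$. A Haar-random lattice of covolume one in $\IR^N$ has no nonzero point in the centered ball of volume $v$ with probability at least $e^{-(1+\eps)v/2}$. For all large enough primes $q$, at least this proportion of the sublattices of index $q$ in $\IZ^N$ have density greater than $v2^{-N}$.
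\end{corollary}
\begin{proof}
Take $t=N$ and $G_0=\{\pm1\}$. After scaling, a Haar-random lattice $\Lambda$ is well distributed by Siegel's mean value theorem \cite{Siegel}. By invariance of Haar measure, $\Delta(\Lambda^W)$ and $\Delta(\Lambda)$ have the same law. Apply Theorem \ref{thm:general} with a smaller $\eps$ and with $\lambda$ slightly above $v/2$. It shows that the open set $\{\Delta>v2^{-N}\}$ has Haar measure greater than $e^{-(1+\eps)v/2}$. This proves the first claim. The second follows because the rescaled sublattices of index $q$ equidistribute as $q\to\infty$ \cite{GM}.
\end{proof}

For $v$ at most a small multiple of $N$, the Haar probability equals $(1+o(1))e^{-v/2}$ by \cite{Schmidt}. By the same equidistribution, the law of $\Delta(\Lambda_h^W)$ for $\calO=\IZ$ tends to the Haar law as $q\to\infty$. Hence Theorem \ref{thm:main} becomes false if $1+\eps$ is replaced by any constant below $1$.

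\appendix
\section{Gaussian measures conditioned on half-spaces}

\subsection{The function $\psi$}
For $s>0$, let $p_s$ be the probability density on $[0,\infty)$ proportional to $e^{-(z-\xi)^2/2}$, where $\xi$ is chosen so that the mean is $s$. This is possible because the mean increases continuously from $0$ to $\infty$ with $\xi$. Put
$$\chi(s)=p_s(0)=\frac{\Phi'(\xi)}{\Phi(\xi)},\qquad\psi(s)=\int_s^\infty\chi(z)\,dz.$$
Direct integration gives $s=\xi+\chi(s)$.

\begin{lemma}\label{lem:cross}
Let $p$ and $p'$ be probability densities on $(0,\infty)$ with the same mean. Suppose that both have limits at $0$, that $p'>0$, and that $p/p'$ is log-concave. Then $p(0+)\le p'(0+)$.
\end{lemma}
\begin{proof}
Otherwise $\{p>p'\}$ is an interval with endpoints $0$ and $z_0$. Equality of the masses forces $z_0<\infty$. Then $\int(z-z_0)(p-p')\,dz<0$, although the masses and the means agree.
\end{proof}

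\begin{proof}[Proof of Proposition \ref{prop:gauss}(a)]
Comparing $p_s$ with the exponential density of mean $s$ gives $\chi(s)\le1/s$. As $s\to\infty$, it follows that $\xi\ge s-1/s\to\infty$ and $s\chi(s)\le2s\Phi'(s-1/s)\to0$. Hence $\chi(s)\sim\Phi'(s-\chi(s))\sim\Phi'(s)$, and so $\psi(s)\sim\Phi(-s)$.

Choose $s_0\ge1$ with $\psi(s_0)\le1$ and $\psi(s)\le(1+\eps)\Phi(-s)$ for $s\ge s_0$. For $s\le s_0$ we then have $\psi(s)\le1+\log(s_0/s)\le s_0/s$.
\end{proof}

\subsection{The centered conditional measure}

\begin{proof}[Proof of Proposition \ref{prop:gauss}(b)]
By scaling we may assume that $\gamma$ is standard. For a convex body $\calK$ with $0$ in its interior, put
$$Z_\calK(v)=\int_\calK e^{\langle v,z\rangle}d\gamma(z),\qquad I(\calK)=\max_{v\in\IR^d}\big(-\log Z_\calK(v)\big).$$
The function $\log Z_\calK$ is strictly convex and tends to infinity, so the maximum is attained at a unique $v$. Let $\nu_\calK$ have density $\mathbf 1_\calK e^{\langle v,z\rangle}/Z_\calK(v)$ with respect to $\gamma$. The gradient of $\log Z_\calK$ vanishes at $v$, so $\nu_\calK$ has mean zero and $\Ent(\nu_\calK|\gamma)=I(\calK)$. We take $\nu=\nu_\calK$ for $\calK=\calB\cap\bigcap_i\{\ell_i\ge-s_i\}$. Measurable dependence follows from the uniqueness of $v$.

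Harg\'e's theorem \cite{Harge} states that if a probability measure $\nu$ has mean zero and a log-concave density with respect to $\gamma$, then $\int f\,d\nu\le\int f\,d\gamma$ for convex $f$. This gives (1).

For (2), symmetry gives $I(\calB)=-\log\gamma(\calB)$. We add the half-spaces one at a time. Since $\psi$ is decreasing, it suffices to prove for every $\calK$ as above, every unit vector $e$ and every $s>0$ that
\begin{equation}\label{eq:add}
I(\calK_s)\le I(\calK)+\psi(s),\qquad\text{where }\calK_s=\calK\cap\{\langle z,e\rangle\ge-s\}.
\end{equation}
By Pr\'ekopa's theorem that marginals of log-concave functions are log-concave, $\iota_v(s)=-\log Z_{\calK_s}(v)$ is convex in $s$ for each $v$. So $\iota(s)=I(\calK_s)=\max_v\iota_v(s)$ is a finite convex function on $(0,\infty)$. It equals $I(\calK)$ for large $s$.

Fix a point $s$ at which $\iota$ is differentiable, and let $v$ be the maximizer there. Let $p$ be the density of $\langle z,e\rangle+s$ under $\nu_{\calK_s}$. It is supported in $[0,\infty)$ and has mean $s$, and $p/p_s$ is log-concave by Pr\'ekopa's theorem. Lemma \ref{lem:cross} gives $p(0+)\le\chi(s)$. The convex function $\iota_v$ lies below $\iota$ and touches it at $s$, and its left derivative there is $-p(0+)$. Therefore
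$$\iota'(s)\ge\iota_v'(s+)\ge\iota_v'(s-)=-p(0+)\ge-\chi(s).$$
Integrating from $s$ to $\infty$ proves \eqref{eq:add}.

For (3), we use the entropy inequality $\int f\,d\nu\le\Ent(\nu|\gamma)+\log\int e^f\,d\gamma$ with $f(z)=w(d-|z|^2)$ and $w>0$. Here
$$\log\int e^f\,d\gamma=d\big(w-\tfrac12\log(1+2w)\big)\le dw^2.$$
Thus $d-\int|z|^2d\nu\le\Ent(\nu|\gamma)/w+dw$, and optimizing over $w$ gives (3).
\end{proof}

\end{document}
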